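# A SHORT PROOF THAT $\mathcal M_{15}$ IS RATIONALLY CONNECTED

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

The usual way to draw a rational curve in the moduli space $\mathcal M_g$ is to make a curve of genus $g$ move in a pencil on a surface. For a curve with general moduli this can succeed only in low genus, since $\mathcal M_g$ is of general type for $g\ge 22$ ([HM], [EH], [FJP]). At the other end, $\mathcal M_g$ is unirational for $g\le 14$, by work of Severi, Sernesi, Chang and Ran, and Verra (see [V] and its references). In genus 15, Chang and Ran proved that the Kodaira dimension is negative ([CR]), and Bruno and Verra obtained the following result ([BV]). The purpose of this note is to give a simpler proof of it.

**(1.1) MAIN THEOREM** *The moduli space of complex curves of genus 15 is rationally connected: any two general points of a smooth projective model lie on an irreducible rational curve.*

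To our knowledge the proof in [BV] is the only one so far. Schreyer reproved the weaker property of uniruledness with the help of a computer ([Sc]). The method of [BV] was developed further in [AB], and its results enter the recent proof by Farkas and Verra that $\mathcal M_{16}$ is uniruled ([FV]).

Let $\Delta_0\subset\overline{\mathcal M}_{15}$ be the closure of the locus of irreducible curves with a node. It is a unirational divisor. Bruno and Verra start from a general smooth curve of genus 15 and degree 19 in $\mathbf P^6$ and move it into $\Delta_0$. This takes two steps, which fill most of their paper. First they place the curve on a smooth complete intersection of four quadrics, by constructing a reducible curve on a union of two rational surfaces and smoothing curve and surface together. Then they show that a pencil on this surface has a one-nodal member, and that this member is general in $\Delta_0$.

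We travel in the opposite direction, and then neither step is needed. Since $\Delta_0$ is a divisor, it is enough to find a rational curve which *leaves* $\Delta_0$ from a general point. Such a point represents a curve $\Gamma$ obtained by gluing two points $x,y$ of a general curve $D$ of genus 14. Verra's parametrization of $\mathcal M_{14}$ exhibits $D$ as a component of a complete intersection of five quadrics in $\mathbf P^6$. The union of $D$ with the line $\overline{xy}$ is a limit of embeddings of $\Gamma$. By Riemann–Roch each of these lies on four quadrics, and *in the limit the four quadrics belong to the span of the five*. Hence they cut out a surface $S$ which is smooth at the node of $\Gamma$. We need to know nothing more about $S$, not even that it is reduced or irreducible: adjunction provides a pencil on $S$ which smooths the node.

Apart from standard theory, we quote only Verra's theorem on curves of genus 8 and 14, stated in (2.1). The same theorem is quoted without proof in [BV]. No result proved in [BV] is assumed.

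Several ideas are borrowed. The use of four quadrics, Proposition (2.3) and the final chain of three rational curves come from [BV]. Attaching a rational curve and deforming the union is a technique of Sernesi and of Hartshorne and Hirschowitz ([S], [HH]). A special curve of genus 14 with a secant line, lying on a double cover of a K3 surface, appears in [FV, §2], where it serves to prove an ampleness property of the surfaces already supplied by [BV]. Our pencil is a pencil of generalized divisors in the sense of [H].

After [FV], the next case to consider is the following.

**(1.2) PROBLEM** *Is $\mathcal M_{16}$ rationally connected?*

## 2. Curves of degree 18 and genus 14 in $\mathbf P^6$.

We work over $\mathbf C$. The next statement is the main construction of [V] (see the introduction, Theorems 1.2 and 4.5, and section 5 of the arXiv version).

**(2.1) THEOREM (Verra)** *The Hilbert scheme of $\mathbf P^6$ has an irreducible, unirational open subset $\mathcal C$, parametrizing smooth, connected, nondegenerate, projectively normal curves of degree 14 and genus 8, with the following property. Let $\mathcal G$ be the Grassmann bundle of pairs $(C,V)$, where $C\in\mathcal C$ and $V$ is a 5-dimensional subspace of the 7-dimensional space $H^0(\mathcal I_C(2))$. For a general $(C,V)$ the scheme defined by $V$ is a reduced curve*
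$$B=C\cup D,$$
*where $D$ is smooth and connected, of degree 18 and genus 14. The map $\mathcal G\dashrightarrow\mathcal M_{14}$ sending $(C,V)$ to $[D]$ is dominant.*

We replace $\mathcal G$ by a dense open subset over which this description holds and the curves $D$ form a smooth family. By dominance and the Gieseker–Petri theorem ([ACGH], V.1), we may also assume that the Petri map
$$H^0(A)\otimes H^0(\omega_D\otimes A^{-1})\to H^0(\omega_D)$$
is injective for every line bundle $A$ on $D$. In particular $D$ has no $g^1_7$, for which the source would have dimension at least $2\cdot 8>14$.

**(2.2) LEMMA** *For $(C,V)\in\mathcal G$ one has $H^0(\mathcal I_D(2))=V$. Moreover $D$ is nondegenerate and $H^1(T_{\mathbf P^6}|_D)=0$.*

PROOF Since $B$ is a complete intersection of five quadrics, $\omega_B\cong\mathcal O_B(3)$ and $H^0(\mathcal I_B(2))=V$. By duality
$$\mathcal I_{D/B}\cong\mathcal Hom(\mathcal O_C,\mathcal O_B)\cong\omega_C(-3).$$
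Now $h^0(\mathcal O_C(1))=7=\chi(\mathcal O_C(1))$, so $\mathcal I_{D/B}(2)\cong\omega_C(-1)$ has no sections. Hence every quadric containing $D$ contains $B$ and belongs to $V$. A curve in a hyperplane lies on at least seven independent quadrics, so $D$ is nondegenerate. Finally, by the Euler sequence, $H^1(T_{\mathbf P^6}|_D)$ is dual to the kernel of
$$H^0(\mathcal O_{\mathbf P^6}(1))\otimes H^0(\omega_D(-1))\to H^0(\omega_D).$$
This map is a restriction of the Petri map of $\mathcal O_D(1)$, so it is injective. ∎

Let $\mathcal Z$ be the variety of quadruples $(C,V,x,y)$, where $(C,V)\in\mathcal G$ and $x,y$ are distinct points of $D\smallsetminus C$. It is irreducible, of dimension $\dim\mathcal C+10+2$, and it dominates $\mathcal M_{14,2}$. Gluing $x$ to $y$ therefore gives a dominant morphism $\mathcal Z\to\Delta_0$.

**(2.3) PROPOSITION** *The variety $\mathcal Z$ is unirational, and hence so is $\Delta_0$.*

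PROOF By (2.2), restriction to $D$ embeds the 2-dimensional space $H^0(\mathcal I_C(2))/V$ in $H^0(\mathcal O_D(2))$. So, for general $x,y\in D$, no nonzero element of this space vanishes at both points. In other words $V$ is the space of all quadrics through $C$, $x$ and $y$. Thus the projection
$$\mathcal Z\to\mathcal C\times\mathbf P^6\times\mathbf P^6$$
is injective on a dense open set. Source and target have the same dimension, so it is birational. ∎

## 3. A nodal curve of genus 15 on four quadrics.

Fix any $(C,V,x,y)\in\mathcal Z$. Let $\Gamma$ be the stable curve of genus 15 obtained from $D$ by gluing $x$ to $y$, and let $p$ be its node. Let $\ell\subset\mathbf P^6$ be the line through $x$ and $y$.

**(3.1) LEMMA** *There is a flat family of curves $\Gamma_t\subset\mathbf P^6$ over a disc such that $\Gamma_0=D\cup\ell$ and $\Gamma_t\cong\Gamma$ for $t\ne0$. The node $p_t$ of $\Gamma_t$ tends to $x$ as $t\to0$.*

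PROOF The line $\ell$ is not contained in $C\cup D$, so some quadric of $V$ does not contain it. Hence the scheme $D\cap\ell$ has length at most two. It follows that $\Gamma_0:=D\cup\ell$ is a nodal curve, with nodes $x$ and $y$. In the exact sequence
$$0\to T_{\mathbf P^6}|_\ell(-x-y)\to T_{\mathbf P^6}|_{\Gamma_0}\to T_{\mathbf P^6}|_D\to0$$
the first term is $\mathcal O_\ell\oplus\mathcal O_\ell(-1)^{5}$. Together with (2.2) this gives $H^1(T_{\mathbf P^6}|_{\Gamma_0})=0$.

Now blow up $D\times\mathbf A^1$ at $(y,0)$, and glue together the strict transforms of the sections $\{x\}\times\mathbf A^1$ and $\{y\}\times\mathbf A^1$. We obtain a flat family of nodal curves over $\mathbf A^1$. For $t\neq0$ the fibre is $\Gamma$, and the glued section passes through its node. For $t=0$ the fibre is $D$ with a smooth rational curve joining $y$ to $x$. We identify this fibre with $\Gamma_0$; the glued section meets it at $x$.

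The obstructions to extending the map $\Gamma_0\to\mathbf P^6$ along the family lie in $H^1(T_{\mathbf P^6}|_{\Gamma_0})=0$. So the relative scheme of morphisms to $\mathbf P^6$ is smooth over $\mathbf A^1$ at this map ([K], I.2). The map therefore extends over a disc around $0$, and it remains an embedding on the fibres if the disc is small. ∎

**(3.2) PROPOSITION** *There is a nondegenerate embedding of $\Gamma$ of degree 19 such that*
$$\Gamma\subset S\subset\mathbf P^6,$$
*where the scheme $S$ is a complete intersection of four quadrics and is smooth at $p$.*

PROOF For small $t\ne0$ the curve $\Gamma_t$ is nondegenerate of degree 19, because $\Gamma_0$ is. It is integral of arithmetic genus 15 and $38>2\cdot15-2$, so Riemann–Roch gives $h^0(\mathcal O_{\Gamma_t}(2))=24$. As $h^0(\mathcal O_{\mathbf P^6}(2))=28$, we can choose a 4-dimensional space $W_t$ of quadrics containing $\Gamma_t$. The Grassmannian is compact, so along some sequence $t_n\to0$ the spaces $W_{t_n}$ converge to a 4-dimensional space $W$. The quadrics of $W$ contain $\Gamma_0$, hence $D$. By (2.2),
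$$W\subset V.$$

The five quadrics of $V$ define the curve $C\cup D$, which is smooth at $x$ since $x\notin C$. So they form a regular sequence and their differentials at $x$ are independent. Consequently $W$ defines a scheme of dimension 2, and a basis of $W$ has independent differentials at $x$. Both conditions are open among pairs consisting of a space of quadrics and a point of its base locus. Hence they hold for $(W_{t_n},p_{t_n})$ when $n$ is large. For such an $n$, identify $\Gamma$ with $\Gamma_{t_n}$ and let $S$ be the scheme defined by $W_{t_n}$. ∎

## 4. Proof of the main theorem.

We keep the notation of section 3 and move $\Gamma$ on $S$.

**(4.1) PROPOSITION** *There is an irreducible rational curve in $\overline{\mathcal M}_{15}$ which passes through $[\Gamma]$ and is not contained in $\Delta_0$.*

PROOF Take $\Gamma\subset S$ as in (3.2). The line bundle $L=\omega_\Gamma(-1)$ has degree 9, and
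$$h^0(L)=h^1(\mathcal O_\Gamma(1))=h^0(\mathcal O_\Gamma(1))-5\ge2.$$
If all its sections vanished at $p$, we could pull them back to $D$ and remove the base points $x$ and $y$, obtaining a $g^1_7$. So there is a section $\sigma\in H^0(L)$ with $\sigma(p)\neq0$.

Being a complete intersection, $S$ is Gorenstein with $\omega_S\cong\mathcal O_S(1)$ and $H^1(\mathcal O_S)=0$. By duality $\mathcal Hom(\mathcal O_\Gamma,\mathcal O_S)=0$ and $\mathcal Ext^1(\mathcal O_\Gamma,\mathcal O_S)\cong\omega_\Gamma\otimes\omega_S^{-1}\cong L$. Let $\iota:\mathcal I\to\mathcal O_S$ be the inclusion of the ideal sheaf of $\Gamma$ in $S$. Dualizing $0\to\mathcal I\to\mathcal O_S\to\mathcal O_\Gamma\to0$, we get
$$0\to\mathcal O_S\to\mathcal Hom(\mathcal I,\mathcal O_S)\to L\to0.\tag{4.2}$$
Where $S$ is smooth, this is the usual sequence $0\to\mathcal O_S\to\mathcal O_S(\Gamma)\to\mathcal O_\Gamma(\Gamma)\to0$. Since $H^1(\mathcal O_S)=0$, the section $\sigma$ lifts to a homomorphism $\varphi:\mathcal I\to\mathcal O_S$.

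Let $s$ be the coordinate on $\mathbf A^1$. Our pencil is the subscheme $Y\subset S\times\mathbf A^1$ whose ideal is the image of
$$\iota+s\varphi:\ \mathrm{pr}_S^*\,\mathcal I\to\mathcal O_{S\times\mathbf A^1}.$$
Its fibre over $s=0$ is $\Gamma$. Moreover $s$ is not a zero divisor on $Y$. Indeed, suppose that $sa=(\iota+s\varphi)(b)$ for local sections $a,b$. Reducing modulo $s$ and using the injectivity of $\iota$, we find $b=sb'$, and then $a=(\iota+s\varphi)(b')$.

It follows that $Y$ is flat over $\mathbf A^1$ along $\Gamma$, and that it is a smooth surface at every point of $\Gamma\smallsetminus\{p\}$. Near $p$ the surface $S$ is smooth, so $\mathcal I$ is generated by one function $f$. The condition $\sigma(p)\ne0$ says that $u=\varphi(f)$ is a unit at $p$. The local equation of $Y$ in $S\times\mathbf A^1$ is
$$f+su=0,$$
so $Y$ is smooth at $p$ as well.

By properness, $Y$ is nonsingular and flat over a Zariski neighbourhood $U$ of $0$. By generic smoothness we may shrink $U$ so that all fibres other than $\Gamma$ are smooth. They are connected of genus 15, being flat deformations of $\Gamma$. The moduli map $U\to\overline{\mathcal M}_{15}$ extends to $\mathbf P^1$, and its image contains $[\Gamma]$ and meets $\mathcal M_{15}$. ∎

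**(4.3) PROOF OF THE MAIN THEOREM** Let $X\to\overline{\mathcal M}_{15}$ be a projective resolution which is an isomorphism over the smooth locus. Being normal, $\overline{\mathcal M}_{15}$ is smooth at a general point of $\Delta_0$. So the strict transform $\Delta\subset X$ of $\Delta_0$ is a prime divisor, and it is unirational by (2.3). Choose a dense open set $\Delta'\subset\Delta$ contained in the image of an open subset of an affine space. Any two points of $\Delta'$ are joined by a rational curve, the image of a line.

Since $\mathcal Z$ dominates $\Delta_0$, Proposition (4.1) shows that a general point of $\Delta$ lies on a rational curve of $X$ not contained in $\Delta$. The morphisms $h:\mathbf P^1\to X$ with
$$h(0)\in\Delta',\qquad h(\infty)\notin\Delta$$
are parametrized by countably many irreducible varieties. As $\mathbf C$ is uncountable, for one of these varieties, say $T$, the points $h(0)$ are dense in $\Delta$. The closure of the image of the evaluation map $T\times\mathbf P^1\to X$ is irreducible and strictly contains the divisor $\Delta$. Hence it is $X$.

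Thus a general point of $X$ lies on a rational curve which meets $\Delta'$, and two general points of $X$ are joined by a chain of at most three rational curves. A smooth complex projective variety in which two general points are joined by a chain of rational curves is rationally connected ([KMM]; [K], IV.3.10). So $X$ is rationally connected. ∎

**(4.4) REMARK** The argument bypasses, and does not reprove, the theorem of [BV] that a general curve of genus 15 lies on a *smooth* complete intersection of four quadrics. It also does not extend as it stands to Problem (1.2). A second secant line leads to curves of degree 20 and genus 16 in $\mathbf P^6$, for which Riemann–Roch guarantees only three quadrics.

## 5. References

[AB] D. Agostini, I. Barros, *Pencils on surfaces with normal crossings and the Kodaira dimension of $\overline{\mathcal M}_{g,n}$*, arXiv:2008.12826.

[ACGH] E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, *Geometry of Algebraic Curves I*, Springer (1985).

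[BV] A. Bruno, A. Verra, *$\mathcal M_{15}$ is rationally connected*, in Projective Varieties with Unexpected Properties, de Gruyter (2005), 51–65; arXiv:math/0501455.

[CR] M.-C. Chang, Z. Ran, *The Kodaira dimension of the moduli space of curves of genus 15*, J. Differential Geom. **24** (1986), 205–220.

[EH] D. Eisenbud, J. Harris, *The Kodaira dimension of the moduli space of curves of genus $\ge 23$*, Invent. Math. **90** (1987), 359–387.

[FJP] G. Farkas, D. Jensen, S. Payne, *The Kodaira dimensions of $\overline{\mathcal M}_{22}$ and $\overline{\mathcal M}_{23}$*, arXiv:2005.00622.

[FV] G. Farkas, A. Verra, *The moduli space of curves of genus 16 is uniruled*, arXiv:2610.12364.

[H] R. Hartshorne, *Generalized divisors on Gorenstein schemes*, K-Theory **8** (1994), 287–339.

[HH] R. Hartshorne, A. Hirschowitz, *Smoothing algebraic space curves*, in Algebraic Geometry, Sitges 1983, Lecture Notes in Math. **1124** (1985), 98–131.

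[HM] J. Harris, D. Mumford, *On the Kodaira dimension of the moduli space of curves*, Invent. Math. **67** (1982), 23–86.

[K] J. Kollár, *Rational Curves on Algebraic Varieties*, Springer (1996).

[KMM] J. Kollár, Y. Miyaoka, S. Mori, *Rationally connected varieties*, J. Algebraic Geom. **1** (1992), 429–448.

[S] E. Sernesi, *On the existence of certain families of curves*, Invent. Math. **75** (1984), 25–57.

[Sc] F.-O. Schreyer, *Matrix factorizations and families of curves of genus 15*, arXiv:1311.6962.

[V] A. Verra, *The unirationality of the moduli spaces of curves of genus 14 or lower*, Compositio Math. **141** (2005), 1425–1444; arXiv:math/0402032.
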